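\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newenvironment{claimproof}{\par\noindent\emph{Proof:} }{\hfill$\blacksquare_{Claim}$\medskip}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Coordinatizing finitely homogeneous rosy structures by counting types}
\author{Claude}
\date{Autonomous unpublished manuscript}

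\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Onshuus and Simon that a dependent, finitely homogeneous, rosy structure has finite \th-rank and is coordinatized by a set of \th-rank 1. It needs no classification of rank 1 sets. A count of types shows that algebraic closure is trivial in rank 1, and the coordinates are then obtained as canonical parameters of explicit definable sets.

Dependence is used in only one lemma. In a final section we prove that lemma from the Hales--Jewett theorem instead, so that the result holds for all finitely homogeneous rosy structures.
\end{abstract}

\section{Introduction}

The Coordinatization Theorem of Cherlin, Harrington and Lachlan \cite{CHL} reduces the study of $\omega$-stable $\omega$-categorical structures to that of their rank 1 sets. Its proof relies on knowing what those sets are, through the classification of strictly minimal sets due to Zilber and to Cherlin and Mills. Simon \cite{Si} classified the unstable primitive dependent $\omega$-categorical structures of \th-rank 1, and Onshuus and Simon \cite{OS} combined the two classifications to extend coordinatization beyond stability.

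A $\emptyset$-definable set $X$ of imaginaries is said to \emph{coordinatize} $M$ when it meets the algebraic closure of each element of $M$. Our purpose is to give a direct proof of the following statement, which is \cite[Theorem 3.3]{OS} together with the finiteness of the rank proved there.

\begin{thm*}[Coordinatization]
An infinite structure which is finitely homogeneous, dependent and rosy has finite \th-rank, and some formula of \th-rank 1 coordinatizes it.
\end{thm*}

Let $b\in M$ be non-algebraic. It is easy to find parameters $a$ independent from $b$ and some $d\in\acl(ab)$ of rank 1 over $a$. The difficulty is to get rid of $a$. In \cite{OS} this is done by cases. If $\tp(d/a)$ is stable it leads to an indiscernible set, and otherwise to a definable order, by \cite{Si1}. The conjugates of these sets are then glued together, using \cite{CHL} in the first case and \cite{Si} in the second. Triviality of algebraic closure for arbitrary tuples is deduced afterwards.

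We go in the opposite direction. We first prove that an element of rank 1 which is algebraic over two tuples is algebraic over one of them. A failure would give elements of a fixed sort that depend on arbitrarily many independent tuples, and these would realize more types than the Sauer--Shelah lemma allows. With triviality in hand, the coordinate of $b$ is simply the canonical parameter of
\[
\{x: d\in\acl(ax)\}.
\]
There is no distinction between stable and unstable types and nothing to glue. Apart from the Sauer--Shelah lemma, we quote only the basic properties of \th-forking. The proof is complete with Theorem \ref{th:coord}, and modularity \cite[Theorem 4.1]{OS} follows in a few lines.

Section \ref{sec:general} is not needed for the theorem above. There we replace the count of types by an argument from Ramsey theory and obtain a stronger result, which appears to be new.

\begin{thm*}[Coordinatization without dependence]
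Every infinite finitely homogeneous rosy structure has finite \th-rank, is coordinatized by a formula of \th-rank 1, and is modular.
\end{thm*}

Several ideas below come from earlier work. The two arguments of Section \ref{sec:rank} are versions of arguments in \cite{OS}, and we give them in full. Playing many independent conjugates over $b$ against the rank of $b$, as we do in Proposition \ref{prop:descent}, is also a device used in \cite{Si} and \cite{OS}. The reduction to rank 1 in Proposition \ref{prop:trivial} is in the spirit of Goode's study \cite{Go} of trivial theories of finite rank. For simple $\omega$-categorical theories, coordinatization and one-basedness were derived from triviality by Djordjevi\'c \cite{Dj} and Palac\'in \cite{Pa}. Baldwin, Freitag and Mutchnik \cite{BFM} proved that simple finitely homogeneous structures are one-based of finite rank, by counting indiscernible sequences and using results on pseudolinearity. The use of Ramsey theory to exclude algebraic configurations from finitely homogeneous structures goes back to Macpherson \cite{Mac}.

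Finally, \cite{OS} also constructs distal expansions. That construction uses the structure of the rank 1 sets themselves, and we do not revisit it.

\section{Preliminaries}

Throughout, $M$ is an infinite \emph{finitely homogeneous} structure: it is countable and eliminates quantifiers in a finite relational language. We fix $r\geq 2$ bounding the arities. Thus the type of a family of elements is determined by the types of the $r$-tuples drawn from it. As $M$ is $\omega$-categorical, each sort has finitely many types over a given finite tuple, and a set invariant over that tuple is definable over it.

We work in a monster model with imaginaries. The letters $a,b,c,d,e$ stand for finite tuples of imaginaries, a finite product of sorts counts as a sort, and $\acl$, $\dcl$ are computed in all sorts. Elements of the home sort are called \emph{real}.

\subsection{Rosiness}

A formula $\phi(x,d)$ \emph{strongly divides} over $A$ if $d\notin\acl(A)$ and the formulas $\phi(x,d')$, for $d'\equiv_A d$, are $k$-inconsistent for some $k$. Note that $d\in\acl(Ab)$ for every realization $b$ of such a formula. A type \emph{\th-forks} over $A$ if it implies a finite disjunction of formulas, each strongly dividing over $Aa$ for some tuple $a$. We write $b\ind_A B$ if $\tp(b/AB)$ does not \th-fork over $A$. From now on, forking and independence always refer to this notion.

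We write $\rk$ for the $\mathrm U^{\text{\th}}$-rank. So $\rk(p)\geq n+1$ when $p$ has a forking extension of rank at least $n$, and $\rk(b/A)=0$ when $b\in\acl(A)$. The theory is \emph{rosy} if all the local \th-ranks of \cite{On} are finite, and we assume this of $M$. We do not need the definition of the local ranks, only the following standard properties.

\begin{fact}[\cite{On}, \cite{EO}]\label{fact:rosy}
In a rosy theory the following hold.
\begin{enumerate}
\item The relation $\ind$ is invariant, symmetric, monotone and transitive, and has finite character. Every type has a non-forking extension to any larger set. If $b\ind_A B$, then $\acl(Ab)\cap\acl(AB)=\acl(A)$.
\item A type that is finitely satisfiable in $A$ does not fork over $A$.
\item Let $\rho(p)$ be the family of all local \th-ranks of $p$. It is invariant under automorphisms. If $q$ extends $p$, then $\rho(q)\leq\rho(p)$ pointwise, with equality exactly when the extension is non-forking.
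\item Non-forking extensions preserve $\rk$. If the two ranks on the right are finite, then
\[
\rk(ab/A)=\rk(a/Ab)+\rk(b/A).
\]
\end{enumerate}
\end{fact}

We use (1) and (4) without comment. For example, if $e'\ind_e a$, then the subtuples of $a$ have the same ranks over $ee'$ as over $e$, and hence the same algebraic dependencies.

The \emph{\th-rank} of a formula $\phi(x,a)$ is at least $0$ if the formula is consistent. It is at least $n+1$ if $\phi(x,a)$ is implied by a formula of \th-rank at least $n$ that forks over $a$. Infinite sets have \th-rank at least 1. For upper bounds, the next observation lets us work with $\rk$ alone.

\begin{obs}\label{obs:ranks}
If $\phi(x,a)$ has \th-rank at least $n$, it has a realization $b$ with $\rk(b/a)\geq n$.
\end{obs}

\begin{proof}
We argue by induction on $n$. Let $\psi(x,c)$ witness that the \th-rank is at least $n+1$. Take a realization $b$ of $\psi(x,c)$ with $\rk(b/c)\geq n$, and arrange that $b\ind_c a$. Then $\tp(b/ac)$ has rank at least $n$ and forks over $a$.
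\end{proof}

\subsection{Dependence}

The structure $M$ is \emph{dependent} if no formula has the independence property. By the Sauer--Shelah lemma, for each formula $\phi(x;y)$ the number of $\phi$-types over a finite set $A$ is then bounded by a polynomial in $|A|$. The type of a real $l$-tuple is determined by its $\phi$-types for finitely many atomic $\phi$, and every sort is a quotient of some $M^l$. This gives the only consequence of dependence that we use.

\begin{fact}\label{fact:SS}
If $M$ is dependent, then for each sort $S$ there is an integer $D$ such that $S$ has at most $|A|^D$ types over any finite real set $A$ with $|A|\geq2$.
\end{fact}

\section{Finiteness of the rank}\label{sec:rank}

\begin{prop}\label{prop:finite}
Every real 1-type has rank less than $|S_r(\emptyset)|$. Consequently $M$ has finite \th-rank, and every tuple of imaginaries has finite rank.
\end{prop}

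\begin{proof}
Let $p$ be a real 1-type. Take a non-forking extension $q$ of $p$ to a model $N$, and a coheir sequence $(a_i)_{i\leq\omega}$ in $q$ over $N$. Put $J=(a_i)_{i<\omega}$. The type $\tp(a_\omega/NJ)$ is finitely satisfiable in $N$ by construction, and in $J$ by indiscernibility. By Fact \ref{fact:rosy}(2) and (3),
\[
\rho(p)=\rho(q)=\rho(\tp(a_\omega/NJ))=\rho(\tp(a_\omega/J)).
\]
The last term depends only on the type over $\emptyset$ of the indiscernible sequence, which is determined by $\tp(a_0\dots a_{r-1})$. So $\rho$ takes at most $|S_r(\emptyset)|$ values on real 1-types. It strictly decreases along a chain of forking extensions, and the bound follows. The remaining assertions follow from Observation \ref{obs:ranks} and additivity.
\end{proof}

Next we find elements of rank 1, at the cost of adding parameters.

\begin{lemma}\label{lem:rankone}
If $b\notin\acl(e)$, there are $a$ with $a\ind_e b$ and $d\in\acl(eab)$ with $\rk(d/ea)=1$. Given any $b'$, we can moreover arrange that $a\ind_e bb'$.
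\end{lemma}

\begin{proof}
Let $n=\rk(b/e)$, and take $c$ with $\rk(b/ec)=n-1$. Then $\tp(b/ec)$ implies a finite disjunction of formulas $\phi_i(x,d_i)$, where the $i$-th formula strongly divides over some $ea_i$. Moving the tuple $(a_id_i)_i$ over $ec$, we may assume that it is independent from $b$ over $ec$. Choose $i$ such that $\phi_i(b,d_i)$ holds, and put $a=a_i$, $d=d_i$. Then $d\in\acl(eab)\setminus\acl(ea)$ and $\rk(b/ead)\geq n-1$. Therefore
\[
n\geq\rk(b/ea)=\rk(b/ead)+\rk(d/ea)\geq(n-1)+1.
\]
Equality holds throughout, which proves the first statement. For the second, move $ad$ over $eb$ so that $a\ind_{eb}b'$.
\end{proof}

\section{The geometry of rank 1 types}\label{sec:geometry}

In this section and the next, $M$ is assumed to be dependent. This is used only in Lemma \ref{lem:bounded}.

\subsection{Supports}

\begin{defi}
A \emph{support} of $c$ over $e$ is a sequence of tuples $a_1,\dots,a_n$, independent over $e$, such that $c\in\acl(ea_1\dots a_n)$ and no $a_k$ can be omitted from this relation. We call $n$ its \emph{length}.
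\end{defi}

\begin{lemma}\label{lem:array}
Let $a_1,\dots,a_n$ be a support of $c$ over $e$, and let $I$ be a finite non-empty set. There are an array $(a_{k,t}:1\leq k\leq n,\ t\in I)$ and tuples $c_\eta$, for $\eta\in I^n$, with the following properties. Here $a_\eta$ denotes $(a_{1,\eta_1},\dots,a_{n,\eta_n})$.
\begin{enumerate}
\item $c_\eta a_\eta\equiv_e ca_1\dots a_n$. In particular $c_\eta\in\acl(ea_\eta)$.
\item If $B$ is a set of entries of the array that omits some entry of $a_\eta$, then $c_\eta\notin\acl(eB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We replace $a_1,\dots,a_n$ by rows, one at a time. At step $k$, let $C$ consist of the rows already built together with $a_{k+1},\dots,a_n$. Replace $a_k$ by realizations $(a_{k,t})_{t\in I}$ of $\tp(a_k/eC)$ that are independent over $eC$. After each step the whole family is still independent over $e$, and every transversal still has the type of $a_1\dots a_n$ over $e$. So at the end we can choose $c_\eta$ satisfying (1).

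Since the array is independent, $a_\eta$ and $B$ are independent over $e$ and their common entries. If $c_\eta$ were algebraic over $eB$, it would thus be algebraic over $e$ and a proper part of $a_\eta$. This contradicts (1) and the definition of a support.
\end{proof}

\begin{lemma}\label{lem:bounded}
Fix $e$ and a sort $S$. The supports over $e$ of elements of $S$ have bounded length.
\end{lemma}

\begin{proof}
Let $D$ be given by Fact \ref{fact:SS}. Apply Lemma \ref{lem:array} to a support of length $n$, with $|I|=m$. For $\eta\neq\zeta$, the tuple $c_\eta$ is algebraic over $ea_\eta$ and $c_\zeta$ is not. So the $c_\eta$ realize $m^n$ different types over $e$ and the array. These parameters lie in the definable closure of a real set of size at most $Cm$, for a constant $C$ that does not depend on $m$. Hence $m^n\leq(Cm)^D$ for all large $m$, and $n\leq D$.
\end{proof}

\subsection{Triviality}

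In the next statement, $a$ and $b$ are arbitrary. They need not be independent.

\begin{prop}\label{prop:trivial}
If $\rk(c/e)=1$ and $c\in\acl(eab)$, then $c\in\acl(ea)$ or $c\in\acl(eb)$.
\end{prop}

\begin{proof}
Suppose that $(e;a,b,c)$ is a counterexample with $\rk(a/e)+\rk(b/e)$ as small as possible. Neither of these ranks is $0$.

\begin{claim}
$\rk(a/e)=\rk(b/e)=1$.
\end{claim}

\begin{claimproof}
Suppose, say, that $\rk(a/e)\geq2$. By Lemma \ref{lem:rankone}, there are a tuple $e'$ extending $e$ with $e'\ind_e abc$, and $a'\in\acl(e'a)$ of rank 1 over $e'$. Then $(e';a,b,c)$ is a counterexample with the same ranks, and $c\notin\acl(e'a')$. If $c\in\acl(e'a'b)$, then $(e';a',b,c)$ is a smaller counterexample. If not, then $(e'a';a,b,c)$ is a smaller counterexample.
\end{claimproof}

Over $e$, the pairs $ac$ and $bc$ have rank 2, while $\rk(abc/e)=\rk(ab/e)\leq2$. So $a,b,c$ are pairwise independent over $e$, and each is algebraic over $e$ and the other two. From here on their roles are symmetric.

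Each of $a,b,c$ is a support of itself. By Lemma \ref{lem:bounded}, among all supports over $e$ of these three tuples there is a longest one, $\bar u=(u_1,\dots,u_n)$. Say that it is a support of $a$. Moving $\bar u$ over $ea$, we may assume that $\bar u\ind_{ea}bc$. By transitivity,
\[
b\ind_e a\bar u\qquad\text{and}\qquad c\ind_e a\bar u.
\]
We check that $u_1,\dots,u_n,b$ is a support of $c$, which contradicts maximality. The sequence is independent over $e$, and $c\in\acl(eab)\subseteq\acl(e\bar ub)$. We cannot omit $b$, since $c\ind_e\bar u$. If we could omit $u_k$, then $a\in\acl(ebc)\subseteq\acl(eu_{\neq k}b)$. As $b\ind_e a\bar u$, this would give $a\in\acl(eu_{\neq k})$, which is false.
\end{proof}

\section{Coordinatization}\label{sec:coord}

We can now remove the parameters introduced by Lemma \ref{lem:rankone}.

\begin{prop}\label{prop:descent}
Assume that $a\ind_e b$, that $d\in\acl(eab)$ and that $\rk(d/ea)=1$. Then there is $c\in\acl(eb)\cap\dcl(ead)$ with $\rk(c/e)=1$.
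\end{prop}

\begin{proof}
Everything takes place over $e$, which we drop from the notation. Let $S$ be the sort of $b$ and put
\[
X=\{x\in S: d\in\acl(ax)\}.
\]
This set contains $b$. It is invariant over $ad$, so it is definable over $ad$. Let $c\in\dcl(ad)$ be its canonical parameter.

\begin{claim}
$c\in\acl(b)$.
\end{claim}

\begin{claimproof}
Let $n=\rk(b)$. Take realizations $a_id_ic_i$ of $\tp(adc/b)$, for $0\leq i\leq n$, that are independent over $b$. Let $X_i$ be the set coded by $c_i$, and let $\bar a=a_0\dots a_n$. From $a_i\ind b$ and $a_i\ind_b a_{<i}$ we get $\bar a\ind b$. Since $d_i\in\acl(a_ib)\setminus\acl(a_i)$, it follows that $d_i\notin\acl(\bar a)$. So $\rk(d_i/\bar a)=1$, and Proposition \ref{prop:trivial}, applied over $a_i$ to the tuples $\bar a$ and $x$, gives
\[
X_i=\{x\in S: d_i\in\acl(\bar ax)\}.
\]
The $n+1$ tuples $d_i$ lie in $\acl(\bar ab)$, so together they have rank at most $n$ over $\bar a$. Hence $d_j\in\acl(\bar ad_{<j})$ for some $j$. By repeated use of Proposition \ref{prop:trivial}, we have $d_j\in\acl(\bar ad_i)$ for a single $i<j$. Both tuples have rank 1 over $\bar a$, so they are interalgebraic over $\bar a$. The displayed formula now shows that $X_i=X_j$, that is, $c_i=c_j$. But $c_i\ind_b c_j$. So $c_i\in\acl(b)$, and therefore $c\in\acl(b)$.
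\end{claimproof}

By the claim $c\ind a$, so $\rk(c)=\rk(c/a)\leq\rk(d/a)=1$. Suppose that $c\in\acl(\emptyset)$. Then there is $b'\equiv_c b$ with $b'\ind ad$. Since $b'\in X$, we have $d\in\acl(ab')$, and independence gives $d\in\acl(a)$. This is a contradiction, so $\rk(c)=1$.
\end{proof}

\begin{thm}\label{th:coord}
If $M$ is finitely homogeneous, dependent and rosy, then it has finite \th-rank and is coordinatized by a formula of \th-rank 1.
\end{thm}

\begin{proof}
The rank is finite by Proposition \ref{prop:finite}. Choose a realization $b$ of each of the finitely many real 1-types over $\emptyset$. If $b$ is not algebraic, Lemma \ref{lem:rankone} and Proposition \ref{prop:descent} provide $c_b\in\acl(b)$ of rank 1. If $b$ is algebraic, put $c_b=b$.

Let $Y$ be the union of the sets of realizations of the types $\tp(c_b)$, with the finitely many sorts involved coded in a single one. Then $Y$ is $\emptyset$-definable and meets the algebraic closure of every element of $M$. It is infinite, because $M$ has a non-algebraic 1-type. Its elements have rank at most 1, so its \th-rank is 1 by Observation \ref{obs:ranks}.
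\end{proof}

\begin{cor}[Modularity]\label{cor:modular}
Any two tuples $b$ and $b'$ are independent over $\acl(b)\cap\acl(b')$.
\end{cor}

\begin{proof}
Take a tuple $e$ of maximal rank in the intersection, so that the intersection is $\acl(e)$. Among the tuples $a\in\acl(b')$ with $a\ind_e b$, choose one with $\rk(a/e)$ maximal. It is enough to show that $b'\in\acl(ea)$.

If not, Lemma \ref{lem:rankone} and Proposition \ref{prop:descent}, applied to $b'$ over $ea$, give $d\in\acl(b')$ of rank 1 over $ea$. By maximality $ad$ is not independent from $b$ over $e$, so $d\in\acl(eab)$. Proposition \ref{prop:descent} now gives an element of $\acl(b)\cap\acl(b')$ of rank 1 over $e$, which is absurd.
\end{proof}

\section{Removing dependence}\label{sec:general}

We no longer assume that $M$ is dependent. To recover the previous results, we only need a new proof of Lemma \ref{lem:bounded}. From a long support we will build two families that have the same type on every $r$ indices but have different ranks. The method resembles the Ramsey-theoretic lower bounds for multiparty communication that began with \cite{CFL}. It uses two classical theorems, both of which can be found in \cite{GRS}.

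For a word $w\in\{0,\dots,r\}^n$, let $w[j]$ be the result of replacing every $0$ by $j$.

\begin{fact}[Hales--Jewett]\label{fact:HJ}
Given $r$ and $K$, the following holds for all large $n$. For every colouring of $\{1,\dots,r\}^n$ with $K$ colours, there is $w\in\{0,\dots,r\}^n$ containing a $0$ such that $w[1],\dots,w[r]$ have the same colour.
\end{fact}

Let $P$ be a linear order. Two $r$-tuples of points of $P^n$ are \emph{similar} if, for each $k\leq n$, their $r$-tuples of $k$-th coordinates have the same order type. Applying the product Ramsey theorem once for each similarity class gives the following.

\begin{fact}\label{fact:Ramsey}
Fix $r,n,s$ and a finite number of colours, and let $P$ be a large enough finite linear order. For every colouring of the $r$-tuples of points of $P^n$, there are $I_1,\dots,I_n\subseteq P$ of size $s$ such that similar $r$-tuples of points of $I_1\times\dots\times I_n$ have the same colour.
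\end{fact}

\begin{prop}\label{prop:HJ}
Lemma \ref{lem:bounded} holds in every finitely homogeneous rosy structure.
\end{prop}

\begin{proof}
Let $S'$ be the sort of $e$, and fix a $\emptyset$-definable surjection $\pi\colon M^l\to S\times S'$. Let $N$ be the number of order types of $r^2$-tuples in a linear order, and put $K=|S_{rl}(\emptyset)|^N$. Suppose that some $c\in S$ has a support $a_1,\dots,a_n$ over $e$, with $n$ large enough for Fact \ref{fact:HJ}. We derive a contradiction.

Choose $m>\sum_k\rk(a_k/e)$, and order $I=\{1,\dots,m\}^r$ lexicographically. Let $f_0$ be the identity of $I$. For $1\leq j\leq r$, let $f_j\colon I\to I$ reset the $j$-th coordinate to $1$. These maps have the following property:
\begin{itemize}
\item[$(*)$] on any subset of $I$ of size at most $r$, one of $f_1,\dots,f_r$ is strictly increasing.
\end{itemize}
Indeed, for each two consecutive elements of the subset, mark the first coordinate at which they differ. At most $r-1$ coordinates are marked, and any unmarked $j$ works.

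Apply Lemma \ref{lem:array} with a large finite linear order as index set, and choose real $l$-tuples $y_\eta$ with $\pi(y_\eta)=(c_\eta,e)$. Use Fact \ref{fact:Ramsey} to shrink every row to size $|I|$, and reindex the rows by $I$ in increasing order. We obtain an array indexed by $I$, still satisfying (1) and (2) of Lemma \ref{lem:array}, in which $\tp(y_{\eta^1},\dots,y_{\eta^r})$ depends only on the similarity class of $(\eta^1,\dots,\eta^r)$.

For $w\in\{0,\dots,r\}^n$ and $t\in I$, put $w(t)=(f_{w_1}(t),\dots,f_{w_n}(t))\in I^n$, and consider the families
\[
y^w=(y_{w(t)})_{t\in I},\qquad c^w=(c_{w(t)})_{t\in I}.
\]
For fixed $w$, the similarity class of $(w(t_1),\dots,w(t_r))$ depends only on the order type of the $r^2$ coordinates of $t_1,\dots,t_r$. Hence so does the type of $(y_{w(t_1)},\dots,y_{w(t_r)})$. By finite homogeneity, $\tp(y^w)$ is therefore determined by a function from these order types to $S_{rl}(\emptyset)$, and it takes at most $K$ values as $w$ varies. By Fact \ref{fact:HJ}, there is a word $w$ containing a $0$ such that $y^{w[1]},\dots,y^{w[r]}$ have the same type.

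\begin{claim}
$y^w\equiv y^{w[1]}$.
\end{claim}

\begin{claimproof}
It suffices to compare the two families on $r$ indices $t_1,\dots,t_r$. Take $j$ as in $(*)$ for these indices. Then $(w(t_i))_{i\leq r}$ and $(w[j](t_i))_{i\leq r}$ are similar. So on these indices $y^w$ has the same type as $y^{w[j]}$, and hence as $y^{w[1]}$.
\end{claimproof}

Applying $\pi$, we get $c^w\equiv_e c^{w[1]}$. We now compute the two ranks. The word $w[1]$ contains no $0$, so $c^{w[1]}$ is algebraic over $e$ and $m^{r-1}$ entries from each row. Thus
\[
\rk(c^{w[1]}/e)\leq m^{r-1}\sum_k\rk(a_k/e)<m^r.
\]
On the other hand, $w_k=0$ for some $k$. The entry $a_{k,t}$ then occurs in $a_{w(t)}$, and in no $a_{w(s)}$ with $s\neq t$. By Lemma \ref{lem:array}, no term of $c^w$ is algebraic over $e$ and the other terms. So $\rk(c^w/e)\geq|I|=m^r$, a contradiction.
\end{proof}

\begin{thm}
Every infinite finitely homogeneous rosy structure has finite \th-rank and is coordinatized by a formula of \th-rank 1. It also satisfies triviality and modularity, as stated in Proposition \ref{prop:trivial} and Corollary \ref{cor:modular}.
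\end{thm}

\begin{proof}
Sections \ref{sec:rank}--\ref{sec:coord} use dependence only to prove Lemma \ref{lem:bounded}, and Proposition \ref{prop:HJ} supplies that lemma in general.
\end{proof}

\end{document}
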